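\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{label=\alph*), wide, labelindent=0em}

\DeclareMathOperator{\conv}{conv}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{example}{Example}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\I{\mathcal{I}}
\def\A{\mathcal{A}}
\def\eps{\varepsilon}

\begin{document}

\title[How does a random walk in space span a large volume?]{How does a random walk in space\\ span a large volume?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the exact exponential rate of the probability that the convex hull of $n$ steps of a random walk in $\R^3$ has volume at least $an^3$, together with all the most likely trajectories. This is done for every non-degenerate step distribution with finite Laplace transform and non-zero mean, and for all $a$ below a threshold that depends on the distribution. We also prove that Egerv\'ary's helix is a strict local maximizer of the volume of the convex hull among all space curves of given length.
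\end{abstract}

\maketitle

\section{Introduction}

Consider a random vector $X$ in $\R^3$ such that $K(u):=\log \E e^{u\cdot X}$ is finite for all $u\in\R^3$. Its {\it rate function} is
\[
I(v):=\sup_{u\in\R^3}\bigl(u\cdot v-K(u)\bigr),\qquad v\in\R^3.
\]
Let $(S_n)$ be a random walk with independent steps distributed as $X$, and let $V_n$ be the volume of $\conv\{0,S_1,\dots,S_n\}$. We ask how unlikely the event $\{V_n\ge an^3\}$ is, and what the walk looks like when this event occurs.

We describe trajectories by their velocities. For $v\in L^1([0,1];\R^3)$, put $\gamma_t:=\int_0^t v_s\,ds$ and $\I(v):=\int_0^1 I(v_t)\,dt$, and write $V(v)$ for the volume of the convex hull of the curve $\gamma$. Define
\begin{equation}\label{eq: problem}
J_*(a):=\inf\{\I(v): V(v)\ge a\},\qquad a>0,
\end{equation}
and call the minimizers {\it optimal}. The following consequence of Mogulskii's theorem is standard; its planar version is in~\cite{AV}.

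\begin{prop}\label{prop: known}
If $J_*(a)<\infty$, then the infimum in \eqref{eq: problem} is attained. If, in addition, $J_*$ is continuous at $a$, then $n^{-1}\log\P(V_n\ge an^3)\to -J_*(a)$, and for every $\eps>0$,
\begin{equation}\label{eq: conditional}
\P\Bigl(\max_{j\le n}|S_j/n-\gamma_{j/n}|\le\eps\text{ for some optimal }\gamma\ \Big|\ V_n\ge an^3\Bigr)\to1 .
\end{equation}
\end{prop}

The difficulty lies in solving \eqref{eq: problem}. Vysotsky~\cite{V1} characterized strict convexity of rate functions, with a view to uniqueness in minimization problems of this kind, and showed in particular that our $I$ is strictly convex. This gives uniqueness under convex constraints, but the constraint in \eqref{eq: problem} is not convex. In the plane, one can rearrange the increments of any curve into a convex curve without decreasing the area of the hull. This led to the solution of the planar problem by Akopyan and Vysotsky~\cite{AV} for rotationally invariant and Gaussian steps, and by Vysotsky~\cite{V2} for a wide class of steps. In $\R^3$ there are numerical studies~\cite{SHM}, but to our knowledge the exact rate has not been found for any non-degenerate walk.

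For standard Gaussian steps, \eqref{eq: problem} is the question of Bonnesen and Fenchel~\cite{BF} from 1934: which curve of length one in $\R^3$ has the convex hull of the largest volume? The expected answer is one turn of the helix with velocity
\begin{equation}\label{eq: helix}
\tfrac1{\sqrt3}\bigl(\sqrt2\cos2\pi t,\ \sqrt2\sin2\pi t,\ 1\bigr),\qquad t\in[0,1].
\end{equation}
Egerv\'ary~\cite{Eg} proved this for {\it convex} curves, for which $\det(v_s,v_t,v_z)$ does not change sign on $\{s<t<z\}$. Schoenberg~\cite{Sch} and Nudel'man~\cite{Nu} treated convex curves in higher dimensions. Without convexity the question is open; see \cite{Za,Ti,Ku}. Tilli~\cite{Ti} gave an upper bound valid for all curves, and noted that it cannot yield the conjectured constant.

Our main result, Theorem~\ref{thm: main}, solves \eqref{eq: problem} for every non-degenerate $X$ with $\E X\neq0$ and every $a$ in an interval $(0,a_0)$. The rate is given by an explicit formula in terms of $K$. The optimal trajectory is unique up to cyclic shifts and reversal of its increments, and it is built from a planar section of a level surface of $K$. The estimate behind this theorem also gives the local form of the conjecture on the helix, with no assumptions on the competing curves.

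\begin{theorem}\label{thm: helix}
There is an $\eps>0$ with the following property. If a curve in $\R^3$ has length at most one, and its convex hull is within Hausdorff distance $\eps$ of the convex hull of the helix \eqref{eq: helix}, then its convex hull has volume at most $1/(18\sqrt3\,\pi)$. Equality holds only for congruent copies of the helix.
\end{theorem}

We do not prove the global conjecture. Accordingly, Theorem~\ref{thm: main} does not cover centred walks, and for Gaussian steps the validity of its formula for all $a$ is equivalent to that conjecture (Example~\ref{ex: Gauss}). The threshold $a_0$ comes from a compactness argument and is not explicit. For general steps some threshold is needed: in contrast with the plane, it can happen that no optimal trajectory is convex (Example~\ref{ex: nonconvex}).

The obstacle in both theorems is that a small perturbation of a helix can have a convex hull of arbitrarily complicated structure, and gains volume of the same order as it costs. We avoid describing this hull. We sample the velocity at the points of a Poisson process, use the sampled vectors as edges of a polygonal line, and observe that after normalization this can only increase the expected volume. Near a helix, the random polygonal line is either convex or, up to negligible events, fails to be convex because of a single pair of edges. The resulting excess volume can be computed, and it is smaller than the cost. Convexity of the volume under parallel movements, on which the sampling step rests, goes back to Rogers and Shephard~\cite{RS}. For a different use of this convexity together with the law of large numbers, see~\cite{PP}.

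\section{Main result}

Let $D:=\gamma_1$ be the endpoint of a curve. The {\it signed volume} of the curve (cf.~\cite{Sch,ALM}) is
\begin{equation}\label{eq: W}
W(v):=\frac16\iiint_{s<t<z}\det(v_s,v_t,v_z)\,ds\,dt\,dz=\frac16\,D\cdot\int_0^1\gamma_t\times v_t\,dt=\frac13|D|\,\alpha,
\end{equation}
where $\alpha$ is the signed area enclosed by the projection of $\gamma$ along $D$. Let $Z(v)$ be the same triple integral with $|\det|$ in place of $\det$, and define the {\it excess} $\Delta:=V-W$. For a finite sequence $x=(x_1,\dots,x_m)$ of vectors, $V(x)$, $W(x)$, $Z(x)$, $\Delta(x)$ refer to the polygonal line with these consecutive edges. For example, $6W(x)=\sum_{i<j<l}\det(x_i,x_j,x_l)$.

The convex hull of five points is covered twice by the five tetrahedra that they span. Hence for $m=4$, writing $d_i$ for the determinant of the three edges other than $x_i$,
\begin{equation}\label{eq: four}
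V(x)=\tfrac1{12}\bigl(|d_1|+|d_1+d_2|+|d_2+d_3|+|d_3+d_4|+|d_4|\bigr).
\end{equation}

For a unit vector $e$ and real $c,k$, let $A(e,c,k)$ be the area of the planar convex set
\[
B(e,c,k):=\{u\in\R^3: u\cdot e=c,\ K(u)\le k\}.
\]

\begin{definition}
Assume that $0<A(e,c,k)<\infty$. Then the relative boundary of $B(e,c,k)$ is a closed orbit of the equation
\begin{equation}\label{eq: ODE}
\dot u=\beta\, e\times\nabla K(u).
\end{equation}
Choose $\beta>0$ such that its minimal period is one. For any starting point on this orbit, we call the curve with velocity $v_t=\nabla K(u_t)$, $t\in[0,1]$, a {\it $K$-helix} with parameters $(e,c,k)$.
\end{definition}

The {\it reversal} of a curve is the curve with velocity $v_{1-t}$. It has the same $V$ and $\I$, and the opposite $W$. For $D\ne0$ and $a>0$, put
\begin{equation}\label{eq: J}
G(D,a):=\sup_{c,k}\biggl\{c|D|-k+2\sqrt{\frac{3a}{|D|}\,A\Bigl(\frac D{|D|},c,k\Bigr)}\biggr\},\qquad J(a):=\inf_{D\neq0}G(D,a),
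\end{equation}
where the supremum is over the pairs for which $B(D/|D|,c,k)$ is non-empty.

\begin{theorem}\label{thm: main}
Let $X$ be a random vector in $\R^3$ with finite Laplace transform, mean $\mu\neq0$, and invertible covariance matrix $\Sigma$. There is an $a_0>0$ such that the following holds for all $a\in(0,a_0)$.
\begin{enumerate}
\item We have
\[
\lim_{n\to\infty}\frac1n\log\P(V_n\ge an^3)=-J(a).
\]
With $J(0):=0$, the function $J$ is real-analytic on $[0,a_0)$, and $J'(0)=6\pi\bigl((\mu\cdot\Sigma^{-1}\mu)\det\Sigma\bigr)^{-1/2}$.
\item The infimum in \eqref{eq: J} is attained at a single point $D$. There is a pair $(c,k)$ attaining the supremum in $G(D,a)$ such that the optimal trajectories are exactly the $K$-helices with parameters $(D/|D|,c,k)$ and their reversals. They are convex curves ending at $D$, and \eqref{eq: conditional} holds.
\end{enumerate}
\end{theorem}

\begin{example}\label{ex: Gauss}
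Let $X$ be Gaussian with identity covariance. The $K$-helices are single turns of circular helices, $G(D,a)=\frac12|D-\mu|^2+6\pi a/|D|$, and
\[
J(a)=\min_{h>0}\Bigl\{\frac12(h-|\mu|)^2+\frac{6\pi a}h\Bigr\}.
\]
If $J_*=J$ on $(0,\infty)$, then letting $a\to\infty$ gives the bound $1/(18\sqrt3\,\pi)$ for all curves of length one. Conversely, after stretching one axis, this bound gives $12\pi V(v)\le\|v^\perp\|_{L^2}^2\|v^\parallel\|_{L^2}$ for the components of $v$ across and along $\mu$. This implies that $J_*=J$ on $(0,\infty)$.
\end{example}

\begin{example}\label{ex: nonconvex}
Let $X$ be uniformly distributed on the basis vectors $e_1,e_2,e_3$ and $e_4:=e_1+e_2+e_3$. Then $I$ is finite exactly on the convex hull of these four points. By \eqref{eq: four}, the polygonal line with edges $\frac29e_1,\frac29e_4,\frac29e_2,\frac13e_3$ has $V=\frac2{243}$. Thus $J_*(\frac2{243})<\infty$.

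Let us bound $|W(v)|$ when $\I(v)<\infty$. By approximation, assume that $v$ is a step function equal to $e_i$ for a total time $t_i>0$, $i=1,\dots,4$. Reorder the edges so that the projection along $D$ is convex. This does not decrease $|W|$ (see \cite{FM}), and leaves the four edges $t_ie_i$ in some order. Their determinants $d_i$ cannot all have the same sign, because the relation $\sum_i(-1)^id_ix_i=0$ is a multiple of $e_1+e_2+e_3-e_4=0$. Relabelling the times so that $t_1$ is the largest, we get
\[
6|W|\le t_1(t_2t_3+t_2t_4+t_3t_4)-t_2t_3t_4 .
\]
The first term is at most $\frac4{81}$, with equality only for $t_2=t_3=t_4=\frac29$. Hence $\sup|W|<\frac2{243}$. Convex curves satisfy $V\le Z=|W|$ by Lemma~\ref{lem: sampling} below. Therefore, for $a$ slightly smaller than $\frac2{243}$, optimal trajectories exist and none of them is convex.
\end{example}

Both theorems rest on one estimate. To state it, put
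\[
v^0_t:=(\cos2\pi t,\sin2\pi t,1),\qquad \|g\|^2:=g_1^2+g_2^2+\tfrac12g_3^2,\qquad N(g):=\min(\|g\|^2,100\|g\|)
\]
for $g=(g_1,g_2,g_3)\in\R^3$. Regard the first two coordinates of $v\in L^1$ as a complex function, denote its Fourier coefficients by $\hat v(j)$, and put
\[
\A(v):=\sum_{j\ne0}\frac{|\hat v(j)|^2}{j}.
\]
With symmetric summation, $\A$ is a quadratic form with a bounded kernel, so it is bounded on $L^1$. If $\int_0^1v=e_3$, then Hurwitz's formula for the area reads $\alpha=\A(v)/(4\pi)$, and therefore
\begin{equation}\label{eq: Hurwitz}
12\pi W(v)=\A(v).
\end{equation}

\begin{prop}\label{prop: key}
There exist $\theta<1$ and $\eps>0$ such that
\begin{equation}\label{eq: key}
12\pi\Delta(\bar v+g)+\A(g)\le\theta\int_0^1N(g_t)\,dt+|\hat g(1)|^2
\end{equation}
whenever $\bar v$ is $1$-periodic, $\|\bar v-v^0\|_{C^2}\le\eps$, and $\|g\|_{L^1}\le\eps$.
\end{prop}

\section{Proofs}

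\begin{proof}[{\bf Proof of Proposition~\ref{prop: known}}]
The linear interpolations of $(S_j/n)_{j\le n}$ satisfy the large deviations principle in $C([0,1];\R^3)$ with the good rate function $\I$; see \cite[Section~5.1]{DZ}. The volume of the convex hull is continuous on this space, so the infimum is attained. The upper bound for the closed set $\{V\ge a\}$ and the lower bound for the open set $\{V>a\}$ give the limit. Removing an open neighbourhood of the set of minimizers from $\{V\ge a\}$ strictly increases the infimum of $\I$, which gives \eqref{eq: conditional}.
\end{proof}

The proof of Proposition~\ref{prop: key} takes five lemmas. For a finite set $\Pi\subset[0,1]$, let $v[\Pi]$ be the sequence $(v_t)_{t\in\Pi}$ in the order of increasing $t$. Let $\Pi_\lambda$ be a Poisson process on $[0,1]$ of intensity $\lambda$, and put
\[
\Delta_\lambda(v):=\lambda^{-3}\,\E\Delta(v[\Pi_\lambda]).
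\]
We will repeatedly use the Mecke formula \cite[Theorem~4.4]{LP}. For example, it gives $\E W(v[\Pi_\lambda])=\lambda^3W(v)$ and $\E Z(v[\Pi_\lambda])=\lambda^3Z(v)$. The next lemma interpolates between the volume and Tilli's bound $V\le Z$ from \cite{Ti}.

\begin{lemma}\label{lem: sampling}
$V(x)$ is a convex function of each edge $x_i$, and $V(x)\le Z(x)$. For $v\in L^1$ and $0<\lambda\le\lambda'$,
\[
\Delta(v)\le\Delta_{\lambda'}(v)\le\Delta_\lambda(v)\le Z(v)-W(v).
\]
\end{lemma}

\begin{proof}
When $x_i$ moves along a line, all the vertices move at constant speeds parallel to this line. Then the volume of their convex hull is a convex function of time~\cite{RS}.

Keep each edge of $x$ independently with probability $p$, and call the resulting sequence $x'$. Jensen's inequality, applied to one edge at a time, gives $V(x)\le p^{-3}\E V(x')$. The right-hand side tends to $Z(x)$ as $p\to0$, because $V$ vanishes on sequences of fewer than three edges and equals $\frac16|\det|$ on sequences of three. This proves $V(x)\le Z(x)$ and the last inequality of the lemma. Taking $x=v[\Pi_{\lambda'}]$ and $p=\lambda/\lambda'$ proves the middle one. By the law of large numbers, $\lambda^{-1}\sum_{s\in\Pi_\lambda,\,s\le t}v_s\to\gamma_t$ uniformly in $t$, in probability, as $\lambda\to\infty$. Now the first inequality follows from Fatou's lemma.
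\end{proof}

\begin{lemma}\label{lem: polygons}
Let $x=(x_1,\dots,x_m)$, and consider the determinants of all triples of its edges, each taken in increasing order of indices.
\begin{enumerate}
\item If all of them are positive, then $\Delta(x)=0$.
\item Let $m\ge4$, and let $(i,i')$ be either $(i,i+1)$ or $(m,1)$. Assume that for some $\delta>0$, the determinants involving both $x_i$ and $x_{i'}$ are at least $-\delta$, and all the others exceed $\delta$. Then
\[
6\Delta(x)\le\sum_R\det(x_i,x_{i'},R)_-,
\]
where $R$ runs over four vectors formed from the remaining edges: the sum of those before $x_i$, the sum of those after $x_i$, the first one, and the last one.
\end{enumerate}
\end{lemma}

Part a) is classical; see \cite{Nu,ALM}.

\begin{proof}
Put $P_j:=x_1+\dots+x_j$, with $P_0=0$. For $j_0<j_1<j_2<j_3$, six times the oriented volume of the tetrahedron $P_{j_0}P_{j_1}P_{j_2}P_{j_3}$ is the sum of the determinants with indices in $(j_0,j_1]\times(j_1,j_2]\times(j_2,j_3]$. If all these tetrahedra are positively oriented, then the hull is a cyclic polytope. By Gale's evenness condition \cite[Theorem~0.7]{Zi}, its facets are $P_0P_jP_{j+1}$ and $P_{j-1}P_jP_m$, where $1\le j\le m-1$. We also use that adding a point to a polytope adds the pyramids over the facets visible from this point.

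a) We may assume that $m\ge4$. The facets of $\conv\{P_0,\dots,P_{m-1}\}$ visible from $P_m$ are $P_{j-1}P_jP_{m-1}$, $1\le j\le m-2$. The pyramids over them have volumes $\frac16\det(x_j,x_{j+1}+\dots+x_{m-1},x_m)$, which add up to $W(x)-W(x_1,\dots,x_{m-1})$. The claim follows by induction.

b) Call a determinant exceptional if it involves both $x_i$ and $x_{i'}$. In the sum for a tetrahedron, at most half of the terms are exceptional, unless two of the three ranges are $\{i\}$ and $\{i'\}$. Except in that case, the tetrahedron is positively oriented.

If $(i,i')=(m,1)$, then only the orientation of $P_0P_1P_{m-1}P_m$ is in doubt. The computation in a) is unchanged, except that the term with $j=1$ is replaced by its positive part. Hence $6\Delta(x)=\det(x_m,x_1,x_2+\dots+x_{m-1})_-$.

If $i'=i+1$, then only the tetrahedra containing $P_{i-1},P_i,P_{i+1}$ are in doubt. Replace the two edges by their sum, and call the new sequence $x'$. Part a) applies to $x'$, and
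\[
6\bigl(W(x)-W(x')\bigr)=\det(x_i,x_{i+1},P_{i-1})+\det(x_i,x_{i+1},P_m-P_{i+1}).
\]
From $P_i$, only the two facets of the hull of $x'$ that contain $P_{i-1}P_{i+1}$ can be visible. If $1<i<m-1$, their third vertices are $P_0$ and $P_m$, and $6(V(x)-V(x'))$ is the sum of the positive parts of the last two determinants. If $i=1$, then the first determinant is zero, and the third vertex $P_0$ is replaced by $P_3$, which contributes $\det(x_1,x_2,x_3)_-$. The case $i=m-1$ is symmetric.
\end{proof}

Let $d$ be the distance on $\R/\Z$. If $\bar v$ is periodic and close enough to $v^0$ in $C^2$, then
\begin{equation}\label{eq: det}
\det(\bar v_s,\bar v_t,\bar v_z)\ge3\,d(s,t)\,d(t,z)\,d(z,s),\qquad 0\le s<t<z\le1.
\end{equation}
Indeed, for $v^0$ the determinant is $4\sin\pi(t-s)\sin\pi(z-t)\sin\pi(z-s)$, so \eqref{eq: det} holds with $32$ in place of $3$. Lifting the three times to an interval of length $2/3$ and using divided differences, we see that the two determinants differ by $O(\|\bar v-v^0\|_{C^2})$ times the product of the distances. Applying Lemma~\ref{lem: polygons}.a to inscribed polygonal lines, we conclude that $\Delta(\bar v)=0$.

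\begin{lemma}\label{lem: inversions}
Let $f$ and $\kappa>0$ be measurable functions on a set $E\subset\R$. Assume that $|f|\le\delta$, and that $\kappa(s)\le L\kappa(t)$ whenever $|s-t|\le2\delta$. Then
\[
\iint_{s,t\in E,\ s<t}\kappa(s)\bigl(f(t)-f(s)-(t-s)\bigr)_+\,ds\,dt\le\frac L2\int_E\kappa f^2 .
\]
\end{lemma}

\begin{proof}
Put $\phi(t):=t-f(t)$. The positive part equals the length of $\{y:\phi(t)<y<\phi(s)\}$. Fix $y$, and let $E_-:=\{s\in E:s<y<\phi(s)\}$ and $E_+:=\{t\in E:\phi(t)<y<t\}$. Consider the pairs $s<t$ with $\phi(t)<y<\phi(s)$. Those with $s<y<t$ form the set $E_-\times E_+$. Those with $t<y$ have $s\in E_-$ and $t\notin E_-$, so their measure is at most $\int_{E_-}(y-s)\,ds-\frac12|E_-|^2$. A symmetric bound holds for those with $s>y$. Hence the total measure is at most $\int_{E_-\cup E_+}|y-s|\,ds$. All the points involved are within $\delta$ of $y$, so we may insert the weight $\kappa$ on both sides at the cost of the factor $L$. Integration in $y$ finishes the proof.
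\end{proof}

The next lemma handles uniformly small perturbations.

\begin{lemma}\label{lem: small}
There exist $\lambda>0$ and $\eps_0\in(0,1)$ with the following property. Let $\bar v$ be periodic with $\|\bar v-v^0\|_{C^2}\le\eps_0$, let $E\subset[0,1]$ have measure at least $1-\eps_0$, and let $v=\bar v+g$ with $\|g_t\|\le\eps_0$ on $E$. Then
\[
12\pi\Delta_\lambda(v\mathbf 1_E)\le\frac45\int_E\|g_t\|^2dt .
\]
\end{lemma}

\begin{proof}
We will choose first a large $\lambda$, then a small $\eta>0$, and then a small $\eps_0$. The constants $C$ are absolute, while $C_\eta,c_\eta>0$ depend only on $\eta$. Put $\Pi:=\Pi_\lambda\cap E$. Call a pair of times {\it close} if their distance $d$ is at most $\eta$. By \eqref{eq: det}, for $s<t<z$ in $E$ we have $\det(v_s,v_t,v_z)\ge-\eta^3$, and this determinant exceeds $\eta^3$ if the triple has no close pair. In particular, $\Delta(v[\Pi])=0$ when $\Pi$ has no close pair. Let $\Omega_1$ be the event that $\Pi$ has at least four points and exactly one close pair. Let $\Omega_2$ be the event that $\Pi$ has a close pair and $\Omega_1$ fails.

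\underline{The event $\Omega_2$.} We use that $\Delta\le Z-W=\frac13\sum\det_-$, where only the triples with a close pair contribute. Expanding the determinant and using \eqref{eq: det}, we get
\[
\det(v_s,v_t,v_z)_-\le\sum_{\rm cyclic}\Bigl[d(t,z)\bigl(C|g_s|-d(s,t)d(s,z)\bigr)_++C|g_s||g_t|\Bigr].
\]
The integral of $|g_s||g_t|$ over the triples with a close pair is at most $C\eta\int_E|g|^2$. In the first term, assume by symmetry that $d(s,t)\le d(s,z)$. Then this term vanishes unless $s$ and $t$ are close. Since $d(t,z)\le2d(s,z)$, its integral in $t$ is at most $C|g_s|^2$ for every $z$. If $d(s,z)>2\eta$, then $\Pi\cup\{s,t,z\}$ belongs to $\Omega_2$ with probability at most $e^{-\lambda/2}+C\lambda^2\eta$. By the Mecke formula,
\begin{equation}\label{eq: Omega2}
\lambda^{-3}\,\E\bigl[\Delta(v[\Pi]);\Omega_2\bigr]\le C\bigl(e^{-\lambda/2}+\lambda^2\eta\bigr)\int_E|g|^2 .
\end{equation}

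\underline{The event $\Omega_1$.} Write the close pair as $s$ and $t=s+x \pmod 1$ with $0<x\le\eta$, and let $\Pi'$ consist of the other points. By the Mecke formula, we may integrate over $s,t$ with respect to $\lambda^2ds\,dt$ and take $\Pi'$ distributed as $\Pi$. We only need the configurations in which $\Pi'$ has no close pair, so that $\#\Pi'\le1/\eta$, and $s,t$ are at distance more than $\eta$ from $\Pi'$.

Lemma~\ref{lem: polygons}.b bounds $6\Delta$ by the sum of four terms $\det(v_s,v_t,R)_-$ with $R=\sum_{z\in\Lambda}v_z$. Here $\Lambda$ is the part of $\Pi'$ before $s$, the part after $s$, the first point, or the last point. This collection of four sets depends only on the arc of $(\R/\Z)\setminus\Pi'$ that contains the pair. Fix an arc and a non-empty $\Lambda$. For $y$ in the arc, put
\[
R^0:=\sum_{z\in\Lambda}v^0_z,\qquad \kappa(y):=\det(v^0_y,\dot v^0_y,R^0),\qquad f(y):=-\frac{\det(v^0_y,g_y,R^0)}{\kappa(y)} .
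\]
At distance at least $\eta$ from $\Pi'$, we have $\kappa(y)=2\pi\sum_{z\in\Lambda}(1-\cos2\pi(z-y))\ge c_\eta$. By \eqref{eq: det}, the determinant $\det(v_s,v_t,R)$ can be negative only if $x\le C_\eta\eps_0$. For such $x$, subtracting the first column from the second gives
\[
\det(v_s,v_t,R)\ge\kappa(s)\bigl(x-f(t)+f(s)\bigr)-C_\eta\eps_0\bigl(x+|g_s|+|g_t|\bigr).
\]
Hence for small $\eps_0$,
\[
\det(v_s,v_t,R)_-\le\kappa(s)\bigl(f(t)-f(s)-0.99x\bigr)_++\bigl(C_\eta\eps_0(|g_s|+|g_t|)-c_\eta x\bigr)_+ .
\]
The integral of the second term is at most $C_\eta\eps_0^2\int_E|g|^2$. To the first term we apply Lemma~\ref{lem: inversions} with $f/0.99$ in place of $f$. Since $|f|\le C_\eta\eps_0$, the constant $L$ tends to one as $\eps_0\to0$. Define
\[
q_y(g,R):=\frac{\det(v^0_y,g,R)^2}{\det(v^0_y,\dot v^0_y,R)},\qquad Q_y(g):=\E\sum_\Lambda q_y\Bigl(g,\frac1\lambda\sum_{z\in\Lambda}v^0_z\Bigr),
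\]
where $q_y(g,0):=0$ and $\Lambda$ runs over the four subsets of $\Pi$ attached to $y$ as above. Since $\kappa(y) f(y)^2=q_y(g_y,R^0)$ and $q_y$ is homogeneous of degree one in $R$, for small $\eps_0$ we obtain
\begin{equation}\label{eq: Omega1}
\lambda^{-3}\,\E\bigl[\Delta(v[\Pi]);\Omega_1\bigr]\le\frac{1.02}{12}\int_EQ_y(g_y)\,dy+C_\eta\eps_0^2\int_E|g|^2 .
\end{equation}

\underline{The form $Q_y$.} Rotate about the third axis so that $v^0_y=(1,0,1)$, and let $g=(g_1,g_2,g_3)$ in these coordinates. With $\varphi=2\pi(z-y)$,
\begin{equation}\label{eq: frame}
\det(v^0_y,g,v^0_z)=g_2(1-\cos\varphi)+(g_1-g_3)\sin\varphi,\qquad\det(v^0_y,\dot v^0_y,v^0_z)=2\pi(1-\cos\varphi).
\end{equation}
Thus $q_y(g,v^0_z)\le C|g|^2$. By the Cauchy--Schwarz inequality, the term of $Q_y$ given by $\Lambda$ is at most $C|g|^2\#\Lambda/\lambda$. So the two singletons contribute $O(|g|^2/\lambda)$, and the parts before and after $y$ contribute $O(y|g|^2)$ and $O((1-y)|g|^2)$, respectively. Together with the law of large numbers, these bounds show that for large $\lambda$ and small $\eps_0$, the value $Q_y(g)$ is close to
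\[
Q^\infty_y(g):=q_y\Bigl(g,\int_0^yv^0\Bigr)+q_y\Bigl(g,\int_y^1v^0\Bigr),
\]
uniformly in $y$ and in $g$ with $\|g\|=1$.

Put $b:=\pi-2\pi y$. When we integrate \eqref{eq: frame} over $\varphi\in(0,\pi+b)$ and $\varphi\in(\pi+b,2\pi)$ and add the two values of $q_y$, the mixed terms cancel. We get
\[
Q^\infty_y(g)=\frac1{2\pi}\biggl(g_2^2+\frac{(1+\cos b)^2}{\pi^2-(b+\sin b)^2}\,(g_1-g_3)^2\biggr).
\]
The inner fraction is at most $1/2$. Indeed, the even function $(b+\sin b)^2+2(1+\cos b)^2$ has derivative $2(1+\cos b)(b-\sin b)\ge0$ on $[0,\pi]$ and equals $\pi^2$ at $\pi$. Since $(g_1-g_3)^2\le3(g_1^2+\frac12g_3^2)$, it follows that $\pi Q_y^\infty(g)\le\frac34\|g\|^2$. As $1.02\cdot\frac34<\frac45$, the lemma follows from \eqref{eq: Omega2} and \eqref{eq: Omega1}.
\end{proof}

We turn to large perturbations of short duration. Let $\gamma^0$ be the helix with velocity $v^0$. For $t\in[0,1]$, $\xi\in\R^3$, and $\tau>0$, insert the edge $\tau\xi$ into $\gamma^0$ at time $t$, translating the rest of the helix by $\tau\xi$. Denote the positive part of the excess of this curve by $\tau\Psi_\tau(t,\xi)$. The excess is convex in $\tau$ and vanishes at $\tau=0$. Therefore, as $\tau\downarrow0$, the continuous functions $\Psi_\tau$ decrease to a limit $\Psi$.

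\begin{lemma}\label{lem: jumps}
We have $12\pi\Psi(t,\xi)<\|\xi-v^0_t\|^2$ for all $t\in[0,1]$ and $\xi\ne v^0_t$.
\end{lemma}

\begin{proof}
In this proof we drop the superscript $0$. Let $H$ be the convex hull of $\gamma$. By \eqref{eq: det}, for $0<z<1$ the plane through an endpoint of $\gamma$ and the tangent line at $\gamma_z$ supports $H$, and it meets $\gamma$ only at these two points. So $\partial H$ consists of the two cones $\{\sigma\gamma_z\}$ and $\{(1-\sigma)D+\sigma\gamma_z\}$, where $\sigma,z\in[0,1]$. Their outer vector area elements are $-\sigma\,\gamma_z\times v_z\,d\sigma\,dz$ and $\sigma\,v_z\times(D-\gamma_z)\,d\sigma\,dz$. Almost every point of $\partial H$ is the barycentre of only one probability measure on the helix.

Write the perturbed volume as the integral of the lengths of the chords parallel to $\xi$. The height of the upper end of a chord is a maximum of affine functions of $\tau$, indexed by probability measures on the two parts of the helix. Its right derivative at zero is the largest slope among the measures that are optimal at $\tau=0$. The lower end is treated in the same way. Thus, to first order, a point of $\partial H$ moves with velocity $\xi$ times the mass that its measure gives to the translated part. For $0<t<1$, the right derivative of the volume is therefore
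\[
\xi\cdot\Bigl[-\frac13\int_t^1\gamma\times v+\frac16\int_0^1v\times(D-\gamma)+\frac13\int_t^1v\times(D-\gamma)\Bigr]=\frac16\,\xi\cdot\Bigl[\int_0^1\gamma\times v-2\gamma_t\times D\Bigr].
\]
This is also the derivative of $W$, so $\Psi(t,\xi)=0$.

The case $t=1$ is symmetric to $t=0$. For $t=0$, the mass at the origin can be assigned to either part. Hence the derivative of the volume is $\frac16\int_0^1\det(\gamma_z,v_z,\xi)_+\,dz$, and
\[
\Psi(0,\xi)=\frac16\int_0^1\det(\gamma_z,v_z,\xi)_-\,dz .
\]
For $\varphi=2\pi z\in[0,2\pi]$, put
\[
F_1(\varphi):=2-2\cos\varphi-\varphi\sin\varphi,\qquad F_2(\varphi):=\varphi(1-\cos\varphi).
\]
With $\xi=v_0+g$, a direct computation gives
\[
2\pi\det(\gamma_z,v_z,\xi)=F_1+\tfrac13(2F_1-F_2')\,g_1-F_1'\,g_2+\tfrac13(F_1+F_2')\,g_3 .
\]
Let $T$ be the set of $\varphi$ where this is negative. We may assume that $|T|>0$. Let $M,M_1,M_2$ be the integrals of $F_1,F_1',F_2'$ over $T$. By the Cauchy--Schwarz inequality,
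\[
24\pi^2\Psi(0,\xi)\le-M+\|g\|\sqrt{M_1^2+\tfrac13(2M^2+M_2^2)} .
\]
Since $-M+\|g\|\sqrt{8\pi M}\le2\pi\|g\|^2$, it suffices to prove that
\begin{equation}\label{eq: endpoint}
3M_1^2+M_2^2<2M(12\pi-M).
\end{equation}

With $\psi=\varphi/2$, we have
\[
F_1=4\sin^2\psi\,(1-\psi\cot\psi),\qquad F_2=4\psi\sin^2\psi,\qquad F_2'=2\sin^2\psi\,(1+2\psi\cot\psi).
\]
Hence $0<M\le\int_0^{2\pi}F_1=6\pi$. Furthermore, $F_1'=\sin\varphi-\varphi\cos\varphi$ and $F_1''=\varphi\sin\varphi$, so $|F_1'|\le2\pi$. Each $F_i$ vanishes at $0$ and $2\pi$, increases up to a point smaller than $3\pi/2$, and decreases after that point. Treating the two monotone pieces separately, we obtain
\[
|M_i|\le\max F_i,\qquad M_i^2\le2\int_T|F_i'|F_i .
\]
Here $\max F_1\le2+\sqrt{4+9\pi^2/4}<7.2$ and $\max F_2\le3\pi$. So the left-hand side of \eqref{eq: endpoint} is less than $245$. For $4\le M\le6\pi$, the right-hand side exceeds $269$.

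Let $M\le4$. We have $M_1^2\le4\pi M$. Where $F_2'>0$, the elementary inequalities $1-\psi\cot\psi\ge\psi^2/3$ and $\sin^2\psi\le4\psi/5$ give $2F_2'F_2/F_1\le36\sin^2\psi/\psi<29$. Where $F_2'<0$, we have $|F_2'|\le F_1$ and $2F_2\le6\pi<29$. Hence $M_2^2\le29M$, and \eqref{eq: endpoint} follows from $12\pi+29<24\pi-8$.
\end{proof}

\begin{proof}[{\bf Proof of Proposition~\ref{prop: key}}]
Put $v:=\bar v+g$. We first find a $\theta_1\in[\frac45,1)$ such that for all $\eps$ small enough,
\begin{equation}\label{eq: first}
12\pi\Delta(v)\le\theta_1\int_0^1N(g_t)\,dt .
\end{equation}

Take $\lambda$ and $\eps_0$ from Lemma~\ref{lem: small}, and put $E:=\{t:\|g_t\|\le\eps_0\}$. For $\lambda'\ge\lambda$, let $\lambda'^2\Phi_v(t,\xi)$ be the expected positive part of the excess of $v[\Pi_{\lambda'}]$ with the edge $\xi$ inserted at time $t$. Split the expectation in $\Delta_{\lambda'}(v)$ according to whether $\Pi_{\lambda'}\subset E$. Lemma~\ref{lem: sampling} and the Mecke formula give
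\[
\Delta(v)\le\Delta_{\lambda'}(v)\le\Delta_{\lambda}(v\mathbf 1_E)_++\int_{[0,1]\setminus E}\Phi_v(t,v_t)\,dt .
\]
Lemma~\ref{lem: small} bounds the first term. It remains to choose $\lambda'$ and $\eps$ such that $12\pi\Phi_v(t,v_t)\le\theta_1N(g_t)$ outside $E$.

Consider the compact set $\mathcal C:=\{(t,\xi):\eps_0/2\le\|\xi-v^0_t\|\le101\}$. The open sets on which
\begin{equation}\label{eq: cover}
12\pi\Psi_\tau(t,\xi)<(1-\tau)\|\xi-v^0_t\|^2
\end{equation}
increase as $\tau\downarrow0$, and they cover $\mathcal C$ by Lemma~\ref{lem: jumps}. Fix a $\tau\le\frac15$ such that \eqref{eq: cover} holds on $\mathcal C$, and put $\theta_1:=1-\tau$.

The excess is convex in the inserted edge, and $\Delta(v^0[\Pi_{\lambda'}])=0$. Hence for $\lambda'\ge1/\tau$, the quantity $\tau\Phi_{v^0}(t,\xi)$ is at most the expected positive part of the excess of $v^0[\Pi_{\lambda'}]/\lambda'$ with $\tau\xi$ inserted at time $t$. By the law of large numbers, this expectation tends to $\tau\Psi_\tau(t,\xi)$ uniformly on $\mathcal C$ as $\lambda'\to\infty$. Fix a $\lambda'$ such that \eqref{eq: cover} holds on $\mathcal C$ with $\Phi_{v^0}$ in place of $\Psi_\tau$. As $v\to v^0$ in $L^1$, we have $\Phi_v\to\Phi_{v^0}$ uniformly on compact sets. This follows from continuity of $\Delta$ and dominated convergence, since the majorant $\sum_{i<j<l}|x_i||x_j||x_l|$ of $\Delta(x)_+$ converges in mean. Therefore, for small $\eps$, the required bound holds when $\eps_0\le\|g_t\|\le100$.

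By convexity and $V\le Z$, inserting $\xi$ into any sequence $x$ increases its excess by at most $\frac13|\xi|\sum_{i<j}|x_i||x_j|$. Hence for small $\eps$,
\[
\Phi_v(t,\xi)\le\Phi_v(t,0)+\tfrac16|\xi|\,\|v\|_{L^1}^2\le1+|\xi|.
\]
When $\|g_t\|>100$, this gives $12\pi\Phi_v(t,v_t)\le12\pi(3+\sqrt2\|g_t\|)\le\frac45N(g_t)$. Thus \eqref{eq: first} is proved.

Now put $\delta^2:=\int_0^1N(g_t)\,dt$ and $g':=g\mathbf 1_{\{\|g\|\le100\}}$. Then $\delta^2\le100\eps$, $\|g\|_{L^1}=O(\delta)$, and $\|g-g'\|_{L^1}=O(\delta^2)$. Fix an integer $L$ such that $\theta_1+1/L<1$, and let $g^L$ be the Fourier partial sum of $g'$ of order $L$. Since $\|g^L\|_{C^2}=O(\delta)$, after decreasing $\eps$ we may apply \eqref{eq: first} to the pair $\bar v+g^L$, $g-g^L$. By Parseval's identity, this gives
\[
12\pi\Delta(v)\le\theta_1\Bigl(\delta^2-\int_0^1\|g^L\|^2\Bigr)+O(\delta^3).
\]
On the other hand,
\[
\A(g)=\A(g')+O(\delta^3)\le|\hat g(1)|^2+\frac12\int_0^1\|g^L\|^2+\frac{\delta^2}L+O(\delta^3).
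\]
Adding these inequalities proves \eqref{eq: key} with any $\theta\in(\theta_1+1/L,1)$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm: helix}}]
Take any sequence of curves of length at most one whose hulls converge to the hull of the helix. It suffices to prove the claim for all large indices along a subsequence. Parametrize the curves by $[0,1]$ at constant speed, and pass to a uniform limit. This limit is $1$-Lipschitz, and it visits every point of the helix, because these points are extreme in the hull. So it traverses the helix once at unit speed. After reversing the parametrizations if necessary, the velocities $T$ converge to \eqref{eq: helix} weakly in $L^2$. The convergence is strong since $|T|\le1$.

After small rotations, we have $\int_0^1T=he_3$ with $h\to1/\sqrt3$. Define $v$ by $T=\mathrm{diag}(\sqrt2h,\sqrt2h,h)\,v$. Then $v\to v^0$ in $L^2$, $\int_0^1v=e_3$, and $|T|^2=2h^2\|v\|^2$. Put $\bar v_t:=(\hat v(1)e^{2\pi it},1)$ and $g:=v-\bar v$, so that $\hat g(1)=0$. By \eqref{eq: Hurwitz} and Proposition~\ref{prop: key},
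\[
12\pi V(v)=|\hat v(1)|^2+\A(g)+12\pi\Delta(v)\le\int_0^1\|v\|^2-\frac12-(1-\theta)\int_0^1\|g\|^2 .
\]
Since $V(T)=2h^3V(v)$, we get
\[
12\pi V(T)\le h(1-h^2)-2h^3(1-\theta)\int_0^1\|g\|^2\le\frac2{3\sqrt3}.
\]
Equality forces $g=0$, $h=1/\sqrt3$, and $|\hat v(1)|=1$.
\end{proof}

For Theorem~\ref{thm: main} we need two more lemmas. The first one locates the optimal trajectories as $a\to0$. The variational problem that it solves was posed in~\cite{CSSW}.

\begin{lemma}\label{lem: spacetime}
For every $w\in L^2([0,1];\mathbb C)$, the velocity $v=(w,1)$ satisfies $12\pi V(v)\le\int_0^1|w|^2$. Equality holds only if $w_t=\zeta e^{\pm2\pi it}$ for some $\zeta\in\mathbb C$.
\end{lemma}

\begin{proof}
Assume by scaling that $\int_0^1|w|^2=1$. The chord between two independent uniform points of the unit circle has length $2\sin\psi$ and signed distance $\cos\psi$ from the centre, where $\psi$ is uniform on $(0,\pi)$. Its normal has an independent uniform angle $\varphi$. Hence for $p\in\mathbb C$,
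\[
\iint_{[0,1]^2}\bigl|\det((p,1),v^0_t,v^0_z)\bigr|\,dt\,dz=\frac2\pi\,\E\int_{-1}^1\bigl|x-|p|\cos\varphi\bigr|\,dx\le\frac{2+|p|^2}\pi,
\]
where we used $\int_{-1}^1|x-y|\,dx\le1+y^2$.

Consider the zonoids $Y:=\int_0^1[0,v_t]\,dt$ and $Y_0:=\int_0^1[0,v^0_t]\,dt$. By \cite[Section~5.3]{Schn}, their volumes are $6Z(v)$ and $1/(2\pi)$, and the mixed volume of $Y,Y_0,Y_0$ is
\[
\frac16\iiint_{[0,1]^3}|\det(v_s,v^0_t,v^0_z)|\,ds\,dt\,dz\le\frac1{2\pi}.
\]
By Minkowski's first inequality \cite[Theorem~7.2.1]{Schn}, the cube of this mixed volume is at least $\mathrm{vol}(Y)\,\mathrm{vol}(Y_0)^2$. Hence $V(v)\le Z(v)\le1/(12\pi)$.

In the case of equality, the same theorem shows that $Y$ is a translate of $Y_0$. A zonoid determines its even generating measure \cite[Section~3.5]{Schn}, so $w$ is uniformly distributed on the unit circle. In particular, $\det(v_s,v_t,v_z)\ne0$ a.e. Furthermore, $V(v)=Z(v)$ and Lemma~\ref{lem: sampling} imply that $V(v[\Pi])=Z(v[\Pi])$ for almost every four-point set $\Pi$. By \eqref{eq: four}, the four determinants of such a set have the same sign. So the sign of the time-ordered determinant of three independent uniform times does not change when one time is resampled. Hence this sign is a.e.\ constant, and $|W(v)|=Z(v)$. Since $W$ is invariant under shears, \eqref{eq: Hurwitz} gives $|\A(v)|=\int_0^1|w|^2$, which proves the claim.
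\end{proof}

All the objects in Theorem~\ref{thm: main} are equivariant under linear maps with positive determinant. For \eqref{eq: J}, note that $A/|D|$ is the derivative of the volume of $\{u:u\cdot D\le p,\ K(u)\le k\}$ in $p$ at $p=c|D|$, with $u\cdot D$ restricted from below if necessary. So from now on we assume that $\Sigma$ is the identity and $\mu=be_3$ with $b>0$. Then $I$ is analytic near $\mu$, and its Hessian at $\mu$ is the identity.

\begin{lemma}\label{lem: Khelix}
Let $(D,a)$ be close enough to $(\mu,0)$, with $a>0$. Put $h:=|D|$ and $e:=D/h$.
\begin{enumerate}
\item There is a pair $(c,k)$ attaining the supremum in \eqref{eq: J} such that the $K$-helices $\bar v$ with parameters $(e,c,k)$ are convex, end at $D$, and satisfy $V(\bar v)=W(\bar v)=a$ and $\I(\bar v)=G(D,a)$.
\item $G$ extends analytically to a neighbourhood of $(\mu,0)$, with $G(D,0)=I(D)$ and $\partial_aG(\mu,0)=6\pi/b$.
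\item Let $O$ be the smallest rotation taking $e$ to $e_3$, and put $r:=\sqrt{12\pi a/b}$ and $M:=\mathrm{diag}(1/r,1/r,1/h)\,O$. As $(D,a)\to(\mu,0)$, we have $\beta\to2\pi$ in \eqref{eq: ODE}, and $M\bar v\to v^0$ in $C^2$ for a suitable choice of the starting point.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider any $K$-helix $\bar v$ with parameters $(e,c,k)$. By \eqref{eq: ODE},
\begin{equation}\label{eq: dual}
u_t=u_0+\beta\,e\times\bar\gamma_t .
\end{equation}
So the projection of $\bar\gamma$ along $e$ is a closed convex curve similar to the boundary of $B(e,c,k)$, and the endpoint of $\bar\gamma$ has the form $he$. The coarea formula and the identity $I(\bar v_t)=u_t\cdot\bar v_t-k$ give
\begin{equation}\label{eq: parameters}
\beta=\partial_kA,\qquad h=-\frac{\partial_cA}{\partial_kA},\qquad\alpha=\frac A{\beta^2},\qquad\I(\bar v)=ch-k+\frac{2A}\beta=ch-k+2\sqrt{A\alpha}.
\end{equation}

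For $(e,c)$ near $(e_3,0)$, the function $K$ has a non-degenerate minimum $k_0(e,c)$ on the plane $\{u\cdot e=c\}$, at a point $u^*$. Both depend analytically on $(e,c)$, and $\nabla K(u^*)=(\partial_ck_0)e$. Write $k=k_0+\sigma$. In polar coordinates centred at $u^*$, the boundary of $B(e,c,k)$ has a radial function $\varrho(\sqrt{2\sigma},\varphi)$, which is analytic in all the variables by the implicit function theorem. Since $\varrho(-x,\varphi)=-\varrho(x,\varphi+\pi)$, the area $A=\frac12\int\varrho^2d\varphi$ is analytic in $(e,c,\sigma)$ near $(e_3,0,0)$. It vanishes for $\sigma=0$, and $\partial_\sigma A=2\pi$ at $(e_3,0,0)$. Also, $k_0(e_3,c)=bc+c^2/2+O(c^3)$.

Hence $(c,\sigma)\mapsto(h,\alpha)$ is analytic, and its Jacobian matrix at $(e_3,0,0)$ is triangular with the diagonal entries $1$ and $1/(2\pi)$. We can therefore solve the equations $h=|D|$ and $\alpha=3a/|D|$ analytically for $(c,\sigma)$, with $\sigma>0$ when $a>0$. Then $W(\bar v)=a$ by \eqref{eq: W}, and $\I(\bar v)$ is analytic in $(D,a)$. At $a=0$ it equals $u^*\cdot D-K(u^*)=I(D)$. As $(D,a)\to(\mu,0)$, we have $\beta\to2\pi$ and $2\sigma\sim r^2$. For $D=\mu$, we have $c=O(\sigma)$ and $\I(\bar v)=\sigma+O(\sigma^2)=6\pi a/b+O(a^2)$.

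The equation satisfied by $U:=(u-u^*)/r$ converges smoothly to $\dot U=2\pi e_3\times U$, and the orbit converges to the unit circle. Since $\bar v=\nabla K(u^*+rU)$, this proves c). By \eqref{eq: det}, the curve $\bar\gamma$ is convex and $V(\bar v)=W(\bar v)$.

It remains to check that $\I(\bar v)=G(D,a)$. Let $B':=B(e,c',k')$ be non-empty, with area $A'$. Then $I(\bar v_t)\ge\sup_{u\in B'}u\cdot\bar v_t-k'$. The integral of the right-hand side is $c'h-k'$ plus twice the mixed area of two convex sets: a rotated copy of $B'$, and the set enclosed by the projection of $\bar\gamma$. By Minkowski's inequality in the plane, $\I(\bar v)\ge c'h-k'+2\sqrt{A'\alpha}$. By \eqref{eq: parameters}, equality holds at $(c,k)$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm: main}}]
Taking $c=u\cdot D/|D|$ and $k=K(u)$ in \eqref{eq: J} shows that $G(D,a)\ge I(D)$. Hence for small $a$, only a small neighbourhood of $\mu$ matters in the infimum defining $J(a)$. By Lemma~\ref{lem: Khelix}.b and the implicit function theorem, this infimum is attained at a single point $D(a)$, the function $J$ is analytic near zero, and $J'(0)=6\pi/b$. By Lemma~\ref{lem: Khelix}.a, $J_*(a)\le J(a)$.

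We claim that for small $a$, every optimal $v$ is, up to reversal, a $K$-helix given by Lemma~\ref{lem: Khelix} for the pair $D:=\int_0^1v$ and $a':=V(v)$, and that this pair tends to $(\mu,0)$ as $a\to0$. Granted the claim,
\[
J(a)\ge J_*(a)=G(D,a')\ge G(D,a)\ge J(a).
\]
Hence $J_*(a)=J(a)$, $D=D(a)$, and $a'=a$, the latter because $\partial_aG>0$ near $(\mu,0)$. All the $K$-helices for $(D(a),a)$ and their reversals have the same $V$ and $\I$, so all of them are optimal. The theorem then follows from Proposition~\ref{prop: known}.

To prove the claim, take a sequence $a\to0$ and corresponding optimal velocities $v$. It suffices to verify the claim for all large indices along a subsequence. We omit the index.

\underline{Convergence to a helix.} Put $\eps:=\sqrt{12\pi a/b}$ and $w:=(v-\mu)/\eps$. We have $\I(v)\le J(a)=(1+o(1))\eps^2/2$. Let $\omega_L(x)$ equal $|x|^2$ for $|x|\le L$ and $2L|x|-L^2$ otherwise. For every fixed $L$, Taylor's formula and convexity give $2\eps^{-2}I(\mu+\eps x)\ge(1-o(1))\omega_L(x)$ uniformly in $x\in\R^3$. Hence
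\begin{equation}\label{eq: Huber}
\limsup\int_0^1\omega_L(w)\le1\qquad\text{for every }L>0 .
\end{equation}
So the functions $w$ are uniformly integrable. Along a subsequence they converge weakly in $L^1$ to some $w^\infty$, and $\int_0^1|w^\infty|^2\le1$.

The curves with velocities $\mathrm{diag}(1/\eps,1/\eps,1/b)\,v$ have hulls of volume $a'/(12\pi a)\ge1/(12\pi)$. They converge uniformly to the curve whose velocity has the same first two coordinates as $w^\infty$ and the third coordinate $1$. By Lemma~\ref{lem: spacetime}, $a'/a\to1$ and $w^\infty_t=(\zeta e^{\pm2\pi it},0)$ with $|\zeta|=1$. After a reversal and a rotation of the coordinates about $e_3$, we may assume that $w^\infty_t=(e^{2\pi it},0)$. Furthermore,
\[
\min\bigl(|w-w^\infty|^2,|w-w^\infty|\bigr)\le\omega_2(w)-|w^\infty|^2-2w^\infty\cdot(w-w^\infty).
\]
By \eqref{eq: Huber}, this shows that $w\to w^\infty$ strongly in $L^1$. In particular, $D-\mu=o(\eps)$.

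\underline{Comparison with a $K$-helix.} Take $\bar v$, $O$, $M$, $r$ from Lemma~\ref{lem: Khelix} for the pair $(D,a')$. Then $r\sim\eps$, and $O$ differs from the identity by $o(\eps)$. Hence $Mv\to v^0$ in $L^1$. Choose the starting point of the $K$-helix so that the first Fourier coefficients of $Mv$ and $M\bar v$ have the same argument. Then $M\bar v\to v^0$ in $C^2$. Put
\[
g:=M(v-\bar v),\qquad\delta^2:=\int_0^1N(g_t)\,dt\to0,\qquad\ell:=\A(Mv)-\A(M\bar v)-\A(g).
\]
We need to show that $\delta=0$ eventually.

We have $u_t=\nabla I(\bar v_t)$, and $\bar v\to\mu$ uniformly. By Taylor's formula and convexity,
\[
I(\bar v_t+x)-I(\bar v_t)-u_t\cdot x\ge\bigl(\tfrac12-o(1)\bigr)\min\bigl(|x|^2,100r|x|\bigr),\qquad x\in\R^3 .
\]
We apply this to $x=v_t-\bar v_t$, which satisfies $|x|\ge r\|g_t\|$. Since $v$ and $\bar v$ have the same integral, \eqref{eq: dual} gives
\[
\int_0^1u\cdot(v-\bar v)=\beta\,e\cdot\int_0^1\bar\gamma\times(v-\bar v)=\frac{\beta r^2}{4\pi}\,\ell ,
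\]
because the middle integral gives the linear term in the change of the signed area of the projection. As $V(\bar v)=a'\ge a$ and $v$ is optimal, we conclude that
\begin{equation}\label{eq: comparison}
0\ge\frac2{r^2}\bigl(\I(v)-\I(\bar v)\bigr)\ge(1-o(1))\,\delta^2+\frac\beta{2\pi}\,\ell .
\end{equation}
In particular, $\ell\le0$. On the other hand, $W(M\bar v)=V(Mv)$. So by \eqref{eq: Hurwitz} and Proposition~\ref{prop: key},
\begin{equation}\label{eq: ell}
\ell=-12\pi\Delta(Mv)-\A(g)\ge-\theta\delta^2-|\hat g(1)|^2 .
\end{equation}
Since $\|g\|_{L^1}=O(\delta)$, it follows that $\ell=O(\delta^2)$.

By definition, $\ell$ is twice the bilinear form of $\A$ evaluated at $M\bar v$ and $g$. By the choice of the starting point, $\hat g(1)$ is a real multiple of the first Fourier coefficient of $M\bar v$. Since $M\bar v\to v^0$, this gives $|\ell|=2|\hat g(1)|+o(\delta)$. Therefore $\hat g(1)=o(\delta)$. Now \eqref{eq: comparison} and \eqref{eq: ell} yield $0\ge(1-\theta-o(1))\delta^2$. Thus $v=\bar v$ for all large indices, as claimed.
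\end{proof}

\end{document}
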